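\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{Ghost-free conformal and strict Hamiltonian structures for interacting Pais-Uhlenbeck oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine when a Pais-Uhlenbeck oscillator with a polynomial Landau-Ginzburg interaction has a second, conformal Hamiltonian structure that is regular on the whole phase space, with a positive-definite Hamiltonian at most quadratic in the third time derivative. This happens precisely for the stationary fifth-order Gardner equation with couplings obeying one inequality. We give the Hamiltonian, a positive conformal factor and global canonical coordinates in closed form. We then ask whether the conformal factor can be removed near the vacuum, and identify the obstruction as the shift that each mode induces in the frequency of the other. The obstruction is present in the model of Felski and Fring. It vanishes for one explicit extension of that model, which for all distinct frequencies, except possibly at one ratio, has a positive Hamiltonian generating the motion near the vacuum in the original time.}

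\begin{document}
\maketitle

\section{Introduction}

The Pais-Uhlenbeck (PU) oscillator \cite{PU} is the simplest system in which the difficulties of higher time derivatives can be studied exactly. Its Ostrogradsky Hamiltonian is unbounded in both directions, because one of its two normal modes is a ghost. See \cite{Smilga} for a recent review.

For the free model with distinct frequencies this can be avoided. The same flow is generated by a positive-definite Hamiltonian with respect to another Poisson bracket \cite{BK,FFT,GM}.

It is much less clear whether such a description survives an interaction. Simple potential terms destroy the positive formulations of the free model \cite{Pavsic,FFT,Turner}. Positivity can be kept if one gives up the original variational principle \cite{KLS}. There are also stable or benign ghostly systems \cite{DS,DMV,DHMV,Dquant}, in some of which a positive conserved quantity confines the motion while the generator of time translations remains indefinite. Interactions that preserve a constant second Poisson tensor in a two-dimensional representation were recently classified in \cite{FF3}, see also \cite{FF2}. There the higher-derivative Lagrangian is not prescribed, but is obtained on regular branches of a nonlinear change of variables.

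The work closest to ours is that of Felski and Fring \cite{FF}. For one Landau-Ginzburg interaction, related to an integrable H\'enon-Heiles system \cite{Fordy}, they found a second Hamiltonian that generates the flow up to a conformal factor, and they observed bounded trajectories numerically. However, their second Hamiltonian is again indefinite, the conformal factor is singular on a hypersurface, and there are runaway solutions. They asked which other interactions admit a structure of this kind, and whether ghost-free schemes extend to the interacting case.

Here we consider all polynomial Landau-Ginzburg interactions and find those for which these three defects are absent, when the second Hamiltonian is at most quadratic in $\dddot q$, as it is in \cite{FF}. We also decide when the conformal factor can be removed near the vacuum. The equations of motion that emerge are known from soliton theory. We do not claim their integrability as new, nor the boundedness of their solutions, which is familiar for focusing finite-gap systems \cite{BT}. Our results concern the positive Hamiltonian structures. As we shall see, integrability and boundedness do not imply that these exist.

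In section 2 we state the results and classify the interactions with a second conserved quantity. In section 3 we construct the global structure and show that the conditions for it are necessary. Section 4 deals with the removal of the conformal factor, and we conclude in section 5.

\section{The Pais-Uhlenbeck model with general Landau-Ginzburg interaction}

Let $A$ and $V$ be real polynomials. The Lagrangian
\begin{equation}
{\cal L}=\frac12\ddot q^2-\frac12A(q)\dot q^2+V(q) \label{Lag}
\end{equation}
has the equation of motion and Ostrogradsky Hamiltonian
\begin{equation}
\ddddot q+A\ddot q+\frac12A'\dot q^2+V'=0,\qquad
{\cal H}=\frac12\ddot q^2-\dot q\dddot q-\frac12A\dot q^2-V. \label{eom}
\end{equation}
We place an equilibrium, called the vacuum, at $q=0$ and take
\begin{equation}
A(0)=\alpha=\omega_1^2+\omega_2^2,\qquad V=\frac12\beta q^2+O(q^3),\qquad \beta=\omega_1^2\omega_2^2,\qquad 0<\omega_1<\omega_2 .
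\end{equation}
The model is called interacting if ${\cal L}$ is not quadratic. In the coordinates $(q,p,z,w)=(q,\dot q,\ddot q,\dddot q)$ on $\mathbb R^4$ the flow is given by the vector field
\begin{equation}
X={\cal D}+w\partial_z-\Phi\partial_w,\qquad {\cal D}=p\partial_q+z\partial_p,\qquad \Phi=Az+\frac12A'p^2+V'.
\end{equation}

\subsection{Ghost-free Hamiltonian structures}

By a \emph{ghost-free structure} we mean a smooth representation
\begin{equation}
X=f\,J_2\cdot\nabla{\cal H}_2 \label{conf}
\end{equation}
on a neighbourhood of the vacuum, where $f>0$, $J_2$ is an invertible Poisson tensor, and ${\cal H}_2$ has a non-degenerate minimum with value zero at the vacuum. We call it \emph{strict} if $f=1$. We call it \emph{global} if it is defined on all of $\mathbb R^4$, with ${\cal H}_2>0$ away from the vacuum and ${\cal H}_2\to\infty$ at infinity.

Equation (\ref{conf}) is the representation used in \cite{FF}. Unlike in the theory of quasi-bi-Hamiltonian systems \cite{MT}, we neither assume nor claim that $J_2$ is compatible with the Ostrogradsky tensor. Our assumption on the frequencies is no restriction, since a ghost-free structure forces the linearised flow to be bounded and to have no zero mode.

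The central role is played by the family
\begin{equation}
A=\alpha+5aq+\frac52bq^2,\qquad
V=\frac{\beta}{2}q^2+\frac{\alpha a}{2}q^3+\frac{5a^2+\alpha b}{8}q^4+\frac{3ab}{8}q^5+\frac{b^2}{16}q^6, \label{Gardner}
\end{equation}
with real couplings $(a,b)\neq(0,0)$. We call it the Gardner model, because (\ref{eom}) is then a stationary fifth-order flow of the Gardner, or combined KdV-mKdV, hierarchy \cite{GFZ,Alejo}. The model of \cite{FF}, expanded about an equilibrium, is the case $a=-2g/3$, $b=0$. We shall prove two statements.

\medskip\noindent
{\bf (A)} \emph{An interacting model (\ref{Lag}) has a global ghost-free structure with ${\cal H}_2$ at most quadratic in $\dddot q$ if and only if it is a Gardner model with}
\begin{equation}
a^2<b\,\omega_1^2. \label{condA}
\end{equation}
\emph{In that case the structure can be chosen real analytic, with ${\cal H}_2$ polynomial and with $J_2$ canonical in global coordinates.}

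\medskip\noindent
{\bf (B)} \emph{If a Gardner model has a strict ghost-free structure, with any smooth ${\cal H}_2$, then}
\begin{equation}
\alpha\beta\,b=(3\alpha^2-10\beta)\,a^2. \label{condB}
\end{equation}
\emph{Conversely, if (\ref{condB}) holds and $\omega_2^2/\omega_1^2\neq(27+5\sqrt{57})/58$, there is a real analytic strict ghost-free structure on an invariant neighbourhood of the vacuum.}

\subsection{Interactions with a second conserved quantity} \label{sec:class}

Let $F=F_2w^2+F_1w+F_0$ be conserved, with smooth coefficients depending on $(q,p,z)$. Time reversal $(p,w)\to(-p,-w)$ maps conserved quantities to conserved quantities, and it will suffice to consider even $F$. Sorting $XF=0$ by powers of $w$ gives
\begin{equation}
\partial_zF_2=0,\qquad \partial_zF_1=-{\cal D}F_2,\qquad \partial_zF_0=2F_2\Phi-{\cal D}F_1,\qquad {\cal D}F_0=F_1\Phi. \label{det}
\end{equation}
By the first three equations $F_1$ and $F_0$ are polynomials in $z$, with top terms $-\frac12z^2\partial_pF_2$ and $\frac18z^4\partial_p^2F_2$. We now go through the powers of $z$ in the last equation.

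The order $z^5$ gives $\partial_p^3F_2=0$, so that $F_2=k(q)+k_2(q)p^2$. Then $F_0=\frac14k_2z^4+\frac13(k'+4k_2'p^2)z^3+\dots$, and the order $z^4$ gives $\frac{35}{12}k_2'p=0$. Thus $k_2$ is constant. After subtracting $k_2{\cal H}^2$ from $F$ we have $F_2=k(q)$ and
\begin{align}
F_1&=M-k'pz,\\
F_0&=\frac13k'z^3+\frac12\left(2kA-M_p+k''p^2\right)z^2+\left(kA'p^2+2kV'-pM_q\right)z+n,
\end{align}
where $M(q,p)$ is odd and $n(q,p)$ is even in $p$. The order $z^3$ reads $M_{pp}=\frac83k''p$, whence $M=\frac49k''p^3+\ell(q)p$. The order $z^2$ then gives
\begin{equation}
k'''=0,\qquad 5\ell'=6kA'+4k'A.
\end{equation}
The order $z$ gives $n=n_0(q)+\frac12n_2p^2+\frac14n_4p^4$ with
\begin{equation}
n_2=\ell A-3k'V'-2kV'',\qquad n_4=\frac15kA''+\frac12k'A'+\frac{56}{45}k''A.
\end{equation}
The remaining terms require $n_4'=\frac89k''A'$, $n_2'=\ell A'+\frac89k''V'$ and $n_0'=\ell V'$.

For $k=0$ it follows that $\ell$ is constant and $F=-\ell{\cal H}+\text{const}$. Hence an even conserved quantity of this type, other than a polynomial in ${\cal H}$, exists precisely when a nonzero polynomial $k$ of degree at most two satisfies
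\begin{align}
\left(kA''+\frac52k'A'+\frac{16}{9}k''A\right)'&=0, \label{odeA}\\
2kV'''+5k'V''+\frac{35}{9}k''V'&=\frac25A\left(3kA'+2k'A\right). \label{odeV}
\end{align}
So far $A$ and $V$ could be any smooth functions. For polynomials there are three cases.

If $k=q^2+\dots$, a leading term $q^j$ of $A$ appears in the bracket in (\ref{odeA}) with the positive factor $j^2+4j+32/9$, so $A$ is constant. A leading term $q^j$ of $V'$ appears on the left of (\ref{odeV}) with the positive factor $2j^2+8j+70/9$, while the right side is linear. The model is therefore free.

If $k$ has degree one, (\ref{odeA}) forces $A''=0$, and (\ref{odeV}) determines the polynomial $V''$ uniquely. For constant $A$ the model is free. Otherwise we may write $k\propto2A+5c$ with a constant $c$, and obtain $V''=(2A-c)(A+c)/9$. This is the autonomous case of Cosgrove's equation F-VI \cite{Cosgrove}.

If $k$ is constant, the conditions are $A'''=0$ and $5V'''=3AA'$. Their general solution is (\ref{Gardner}).

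\section{The Gardner model}

We first rewrite the equation of motion. For a real parameter $\mu$ put
\begin{equation}
\gamma=\alpha-\mu,\qquad \nu=\mu\gamma-\beta=(\mu-\omega_1^2)(\omega_2^2-\mu),\qquad W=\frac\gamma2q^2+\frac a2q^3+\frac b8q^4,
\end{equation}
and define
\begin{equation}
s=z+W',\qquad r=w+W''p,\qquad \varepsilon=\frac12p^2+W-qs,\qquad T=\nu-as+b\varepsilon .
\end{equation}
Then $(q,p,s,r)$ are global polynomial coordinates on phase space. Comparing coefficients, one verifies
\begin{gather}
A-W''=\mu+2aq+bq^2,\qquad \frac12A'-W'''=-\frac12(a+bq),\\
V'-(\mu+2aq+bq^2)W'+(a+bq)W=-\nu q.
\end{gather}
We insert $\ddddot q=\ddot s-W''\ddot q-W'''p^2$, $\ddot q=s-W'$ and $\frac12p^2=\varepsilon-W+qs$ into (\ref{eom}). By these identities the flow becomes
\begin{equation}
\dot q=p,\qquad \dot p=s-W',\qquad \dot s=r,\qquad \dot r=-\mu s+a\varepsilon+qT. \label{flow}
\end{equation}
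In particular $\dot\varepsilon=-qr$. The polynomial
\begin{equation}
K_\mu=\frac12r^2+\frac\mu2s^2+\nu\varepsilon-as\varepsilon+\frac b2\varepsilon^2 \label{K}
\end{equation}
is therefore conserved, since $\dot K_\mu=r(\dot r+\mu s-a\varepsilon-qT)=0$. The difference $K_\mu-K_{\mu'}$ vanishes at the vacuum and depends on $w$ only through the term $-(\mu-\mu')pw$. By the case $k=0$ of section \ref{sec:class},
\begin{equation}
K_\mu-K_{\mu'}=(\mu-\mu'){\cal H}. \label{pencil}
\end{equation}

\subsection{A positive-definite Hamiltonian}

In this subsection and the next we assume (\ref{condA}) and choose $\omega_1^2<\mu<\omega_2^2$. Then $b>0$ and $\nu>0$, and $\lambda:=a^2/b$ is smaller than both $\mu$ and $\gamma$. Completing squares gives
\begin{equation}
2W=(\gamma-\lambda)q^2+\frac{q^2(2a+bq)^2}{4b} \label{Wsq}
\end{equation}
and
\begin{equation}
2K_\mu=r^2+\nu p^2+\left[(\mu-\lambda)s^2-2\nu qs+\nu(\gamma-\lambda)q^2\right]+\frac{(b\varepsilon-as)^2}{b}+\frac{\nu q^2(2a+bq)^2}{4b}.
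\end{equation}
The form in square brackets is positive definite, because
\begin{equation}
(\mu-\lambda)(\gamma-\lambda)-\nu=(\omega_1^2-\lambda)(\omega_2^2-\lambda)>0. \label{disc}
\end{equation}
Hence $K_\mu$ is bounded below by a positive-definite quadratic form in $(q,p,s,r)$. It has all the properties required of ${\cal H}_2$ in a global ghost-free structure, and every solution is bounded for all times.

\subsection{Global conformal Hamiltonian structure}

It remains to show that $K_\mu$ generates the flow. Put
\begin{equation}
\kappa=b\mu-a^2,\qquad u=a+bq,\qquad \sigma=s+\frac{a\nu}{\kappa},\qquad U=W+\frac{\nu(\mu+aq)}{\kappa}.
\end{equation}
Equations (\ref{flow}) and the definition of $T$ turn into
\begin{gather}
\dot q=p,\qquad \dot p=\sigma-U',\qquad \dot\sigma=r,\qquad b\dot r=-\kappa\sigma+uT,\qquad \dot T=-ur, \label{spin}\\
T+u\sigma=b\left(\frac12p^2+U\right). \label{constraint}
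\end{gather}
These identities hold whenever $b\kappa\neq0$. Under the present assumptions $\kappa>0$, and we define $R\ge0$ by
\begin{equation}
R^2=T^2+\kappa\sigma^2+br^2=2bK_\mu+\frac{b\mu\nu^2}{\kappa}. \label{R}
\end{equation}

The PU phase space is thus an energy surface of an anharmonic oscillator coupled to a classical spin of length $R$, as in the Dicke model \cite{Dicke}. Extending phase space by one dimension is a familiar device for stationary soliton flows \cite{Tondo}. We shall describe the spin by Holstein-Primakoff variables \cite{HP}, and then exchange the roles of the energy and the spin length, in the manner of a coupling-constant metamorphosis \cite{HGDR}. In general both steps are singular somewhere. Here both are regular everywhere, because $U$ is positive. Indeed, by (\ref{Wsq}) and (\ref{disc}),
\begin{equation}
U\ge\frac{\gamma-\lambda}{2}q^2+\frac{\nu(\mu+aq)}{\kappa}
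\ge\frac\nu\kappa\left[\mu-\frac{\lambda\nu}{2(\mu-\lambda)(\gamma-\lambda)}\right]
\ge\frac\nu\kappa\left(\mu-\frac\lambda2\right)>0. \label{Upos}
\end{equation}

The first consequence is that $R+T>0$ on all of phase space. Otherwise we would have $\sigma=r=0$ and $T\le0$, contradicting (\ref{constraint}). We may therefore define
\begin{equation}
m=\sqrt{\frac{R+T}{2}},\qquad \xi=\frac\sigma m,\qquad \eta=\frac rm. \label{xieta}
\end{equation}
Let $\rho=\kappa\xi^2+b\eta^2$. The map $(\sigma,r,T)\mapsto(\xi,\eta,R)$ is an analytic diffeomorphism from $\{R+T>0\}\subset\mathbb R^3$ onto $\{R>\rho/4\}$, with inverse
\begin{equation}
m=\sqrt{R-\rho/4},\qquad \sigma=m\xi,\qquad r=m\eta,\qquad T=R-\rho/2.
\end{equation}
The constraint (\ref{constraint}) becomes $G=0$, where
\begin{equation}
G(q,p,\xi,\eta,R)=\frac12p^2+U-\frac1b\left(R-\frac\rho2+u\,\xi\sqrt{R-\frac\rho4}\right).
\end{equation}

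The second consequence of (\ref{Upos}) is that at every zero of $G$
\begin{equation}
G_R=-\frac{R+T+u\sigma}{b(R+T)}=-\frac{R+b\left(\frac12p^2+U\right)}{b(R+T)}<0. \label{GR}
\end{equation}
For fixed $(q,p,\xi,\eta)$ the function $G$ tends to $\frac12p^2+U+\rho/(4b)>0$ as $R\downarrow\rho/4$, and to $-\infty$ as $R\to\infty$. By (\ref{GR}) it has exactly one zero, which depends analytically on $(q,p,\xi,\eta)$. These four functions therefore map the phase space diffeomorphically onto $\mathbb R^4$.

We now compute their time derivatives. From (\ref{spin}) we have $\dot m=\dot T/(4m)=-u\eta/4$. Using also $T=m^2-\rho/4$, we find
\begin{equation}
\begin{aligned}
\dot q&=p=G_p, &\qquad \dot p&=m\xi-U'=-G_q,\\
\dot\xi&=\eta+\frac{u\xi\eta}{4m}=G_\eta, &\qquad \dot\eta&=\frac1b\left(-\kappa\xi+um-\frac{u\kappa\xi^2}{4m}\right)=-G_\xi ,
\end{aligned}
\end{equation}
where the partial derivatives are taken at fixed $R$. Differentiating $G=0$ shows that this gradient of $G$ equals $-G_R\nabla R$, and (\ref{R}) gives $R\nabla R=b\nabla K_\mu$. We arrive at
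\begin{equation}
X=f\,J_2\cdot\nabla K_\mu,\qquad J_2=\partial_q\wedge\partial_p+\partial_\xi\wedge\partial_\eta,\qquad
f=\frac{R+b\left(\frac12p^2+U\right)}{R(R+T)}>0, \label{main}
\end{equation}
with $J_2$ written in the coordinates $(q,p,\xi,\eta)$. Being canonical, $J_2$ is invertible and satisfies the Jacobi identity. This proves the existence part of (A).

Along each trajectory $f$ lies between two positive constants. The new time $d\tau=f\,dt$ therefore never degenerates, and in this time the entire dynamics is the canonical flow of a positive Hamiltonian.

\subsection{Necessity of the conditions} \label{sec:nec}

Suppose that an interacting model (\ref{Lag}) has a global ghost-free structure with ${\cal H}_2$ at most quadratic in $w$. The even part $F$ of ${\cal H}_2$ is conserved and positive away from the vacuum, where its Hessian is positive definite. In the notation of section \ref{sec:class} this requires $k(0)>0$ and $k(q)\ge0$ for all $q$. So $k$ cannot have degree one, and degree two occurs only for free models. Hence $k$ is constant, the model is a Gardner model, and $F$ is a linear combination of $K_\mu$, ${\cal H}$ and ${\cal H}^2$.

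Now assume $a^2\ge b\omega_1^2$ and take $\mu=\omega_2^2$. Then $\nu=0$, and $2W=q^2(\omega_1^2+aq+bq^2/4)$ has a real zero $q_*\neq0$. At the point $(q,p,z,w)=(q_*,0,-W'(q_*),0)$ the four quantities $r,s,\varepsilon,\nu$ vanish. Every term of (\ref{K}) is quadratic in them, so that both $K_\mu$ and $\partial_\mu K_\mu={\cal H}$ vanish at this point. Then $F$ vanishes there too, a contradiction. This completes the proof of (A).

For $b\le0$, and for all Gardner models with a single equilibrium, the inequality (\ref{condA}) is necessary whatever the form of ${\cal H}_2$. To see this for $b\le0$, take again $\mu=\omega_2^2$. Every non-constant solution of $\dot q^2=-2W$ has $s=\varepsilon=0$ and solves (\ref{flow}). Some of these solutions escape to infinity, so that no conserved quantity can tend to infinity at infinity.

Next let $b>0$ and $\lambda\ge\omega_1^2$, and let the vacuum be the only equilibrium. Then the polynomial
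\begin{equation}
\frac{V'(q)}{q}=\beta-\alpha\lambda\theta(3-2\theta)+\lambda^2\theta^2(10-15\theta+6\theta^2),\qquad q=-\frac{2a}{b}\theta, \label{single}
\end{equation}
is positive. Its value at $\theta=1$ is $(\lambda-\omega_1^2)(\lambda-\omega_2^2)$, so $\lambda>\omega_2^2$. For $\omega_1^2<\mu<\omega_2^2$ we now have $\kappa<0$ and $U(0)<0$. By (\ref{spin}) and (\ref{constraint}) the curve $\sigma=r=0$, $\frac12p^2+U=0$ is invariant. The real zeros of $U$ are simple, since a multiple one would give a second equilibrium. The component of this curve around $q=0$ is therefore a periodic orbit $C_\mu$, which depends analytically on $\mu$. It shrinks to the vacuum along the mode $\omega_2$ as $\mu\to\omega_1^2$, and along the mode $\omega_1$ as $\mu\to\omega_2^2$.

In the first limit the trace of the monodromy matrix tends to $2+2\cos(2\pi\omega_1/\omega_2)\neq4$. By analyticity it differs from $4$ for a dense set of $\mu$. If two conserved quantities have independent differentials on a periodic orbit, all four Floquet multipliers equal one. Hence any global ghost-free structure satisfies $d{\cal H}_2=c(\mu)\,d{\cal H}$ on $C_\mu$ for a dense set of $\mu$, and by continuity for all $\mu$. Neither differential vanishes where $X\neq0$, so $c$ is continuous and has no zero. But the quadratic part of ${\cal H}_2$ is positive on both modes, while that of ${\cal H}$ is negative on the first and positive on the second. So $c$ has opposite signs at the two ends of the interval, which is impossible.

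Models of this last kind exist: by (\ref{single}) it suffices to take $9\alpha^2<40\beta$ and $\lambda$ large. All their solutions are bounded, as follows from (\ref{constraint}) and (\ref{R}) with $\mu>\lambda$. An integrable model with only bounded solutions thus need not have a global ghost-free structure.

\subsection{Gardner versus H\'enon-Heiles picture}

For $b=0$ we have $T=\nu-as$ and $K_\mu=\frac12r^2+\frac12\mu s^2+T\varepsilon$. In the coordinates $(q,p,s,r)$ the flow (\ref{flow}) reads
\begin{equation}
X=\frac1T\left(\partial_q\wedge\partial_p+T\,\partial_s\wedge\partial_r\right)\cdot\nabla K_\mu. \label{HH}
\end{equation}
Take the model of \cite{FF} with its parameter $E=0$. For $\mu=\alpha$ one finds $-\beta/T=3\beta/(3\beta+2g^2q^2-2g\ddot q)$, which is the conformal factor obtained there. This choice has $\nu=-\beta<0$, and the Hamiltonian is indefinite.

For $\omega_1^2<\mu<\omega_2^2$, on the other hand, the quadratic part $\frac12(r^2+\nu p^2+\mu s^2-2\nu qs+\nu\gamma q^2)$ of $K_\mu$ is positive definite, because $\mu\gamma-\nu=\beta>0$. Then (\ref{HH}) is a ghost-free structure near the vacuum, which is therefore Lyapunov stable. No global one exists, as section \ref{sec:nec} provides the runaway solution
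\begin{equation}
q(t)=\frac{3\omega_1^2}{2g\cos^2(\omega_1t/2)} .
\end{equation}
By (A), choosing $b>4g^2/(9\omega_1^2)$ removes all runaways and gives a structure with no singular hypersurface. With $b\propto g^2$ this leaves the Lagrangian unchanged to first order in $g$.

\section{Removal of the conformal factor}

We use the following normal form theorem, due to Vey \cite{Vey} in the analytic case and to Eliasson \cite{Eliasson} in the smooth case. Let two Poisson commuting functions on a symplectic four-manifold have a common critical point. Suppose that their quadratic parts span the same space as $I_j=\frac12(x_j^2+y_j^2)$, $j=1,2$, in some linear canonical coordinates. Then there are local canonical coordinates, analytic or smooth respectively, in which both are analytic or smooth functions of $I_1$ and $I_2$ alone.

Since $\omega_1\neq\omega_2$, every quadratic invariant of the free PU flow is a combination of the two mode energies. The quadratic part of ${\cal H}$ is indefinite. The theorem therefore applies to ${\cal H}$ together with any conserved quantity that has a non-degenerate minimum at the vacuum. This may be the Hamiltonian of an assumed ghost-free structure, or, in any Gardner model, $K_\mu$ with $\omega_1^2<\mu<\omega_2^2$. Orienting the polar angles $\varphi_j$ along the motion, we obtain
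\begin{equation}
X=\Omega_1(I)\partial_{\varphi_1}+\Omega_2(I)\partial_{\varphi_2},\qquad d{\cal H}=-\Omega_1dI_1+\Omega_2dI_2,\qquad \Omega_j(0)=\omega_j. \label{normal}
\end{equation}
Write $\Omega_{jk}$ for $\partial\Omega_j/\partial I_k$ at $I=0$. Since $d{\cal H}$ is closed, $\Omega_{21}=-\Omega_{12}$.

\subsection{A criterion for strict structures} \label{sec:crit}

We show that \emph{a strict ghost-free structure requires $\Omega_{12}=0$, and that in the analytic case this condition is sufficient if $\Omega_{11}\Omega_{22}\neq0$.}

Suppose that $\iota_X\varpi=d{\cal H}_2$, with $\varpi$ the symplectic form of a strict ghost-free structure. Take the normal form for ${\cal H}$ and ${\cal H}_2$. Rotations of $\varphi_1$ and $\varphi_2$ preserve $X$ and ${\cal H}_2$, so the average $\bar\varpi$ of $\varpi$ over them is a closed invariant form with $\iota_X\bar\varpi=d{\cal H}_2$. On a small ball we may write $\iota_{\partial_{\varphi_j}}\bar\varpi=dP_j$ with $P_j(0)=0$. Each $\partial_{\varphi_k}P_j$ is constant and vanishes at the origin, so that the Taylor series of $P_j$ depends on $I$ only. Moreover $P_j$ vanishes on the plane $I_j=0$, because $\partial_{\varphi_j}$ does. Hence
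\begin{equation}
P_j=c_jI_j+O(I^2),\qquad d{\cal H}_2=\Omega_1dP_1+\Omega_2dP_2 .
\end{equation}
Positivity of ${\cal H}_2$ means that $c_1,c_2>0$. To lowest order, closedness of the last form gives $c_1\Omega_{12}=c_2\Omega_{21}$. Thus $(c_1+c_2)\Omega_{12}=0$, which proves necessity.

For the converse we use Bogoyavlenskij's invariant forms $\sum_jd\varphi_j\wedge d(\partial B/\partial\Omega_j)$ on regular tori \cite{Bog}. Our task is to choose the function $B$ so that the form extends non-degenerately across the planes $I_j=0$ and the Hamiltonian is positive.

By assumption $(\Omega_{jk})$ is diagonal and invertible, so that $\Omega_1,\Omega_2$ are analytic coordinates near $I=0$. In addition, $\Omega_1-\omega_1=O(I_2^2)$ on $I_1=0$, and likewise with the indices exchanged. The functions
\begin{equation}
\psi_1(I_2)=\left.\frac{\Omega_1-\omega_1}{\Omega_{11}I_2^2\,\partial I_1/\partial\Omega_1}\right|_{I_1=0},\qquad
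\psi_2(I_1)=\left.\frac{\Omega_2-\omega_2}{\Omega_{22}I_1^2\,\partial I_2/\partial\Omega_2}\right|_{I_2=0}
\end{equation}
are therefore analytic at zero. Define
\begin{equation}
B=\sum_{j=1}^2\frac{(\Omega_j-\omega_j)^2}{2\Omega_{jj}}-I_1I_2^2\psi_1(I_2)-I_2I_1^2\psi_2(I_1),\qquad P_j=\frac{\partial B}{\partial\Omega_j}.
\end{equation}
On $I_1=0$ the $\psi_2$ term does not contribute to $P_1$, and the other two contributions cancel by the choice of $\psi_1$. In the same way $P_2$ vanishes on $I_2=0$. Since $P_j=I_j+O(I^2)$, we have $P_j=I_j\chi_j(I)$ with $\chi_j$ analytic and $\chi_j(0)=1$.

It follows that the rescaled variables $\sqrt{\chi_j}\,(x_j,y_j)$ are analytic coordinates near the vacuum. The form $\varpi=\sum_jd\varphi_j\wedge dP_j$ is constant and non-degenerate in these coordinates. Finally,
\begin{equation}
{\cal H}_2=\Omega_1P_1+\Omega_2P_2-B=\omega_1I_1+\omega_2I_2+O(I^2)
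\end{equation}
satisfies $d{\cal H}_2=\sum_j\Omega_jdP_j=\iota_X\varpi$. This is a strict ghost-free structure, and a small sublevel set of ${\cal H}_2$ is an invariant domain for it.

\subsection{Nonlinear frequency shifts}

We now compute $\Omega_{jk}$. Let $A_n$ and $V_n$ be the $n$th derivatives of $A$ and $V$ at $q=0$. Acting on harmonics with frequencies $\omega,\omega',\omega''$, the linear, quadratic and cubic parts of (\ref{eom}) have the symmetric kernels $\Delta$, $\Gamma/2$ and $\Lambda/6$, where
\begin{align}
\Delta(\omega)&=(\omega^2-\omega_1^2)(\omega^2-\omega_2^2),\qquad \Gamma(\omega,\omega')=V_3-A_1(\omega^2+\omega\omega'+\omega'^2),\\
\Lambda(\omega,\omega',\omega'')&=V_4-A_2(\omega^2+\omega'^2+\omega''^2+\omega\omega'+\omega\omega''+\omega'\omega'').
\end{align}
In the normal form (\ref{normal}) we expand $q$ in a Fourier series in the angles, with fundamental terms $\zeta_je^{i\varphi_j}+\text{c.c.}$ Comparing the quadratic energies gives $I_j=|\Delta'(\omega_j)||\zeta_j|^2$ to leading order.

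Assume first that $\omega_2\neq2\omega_1$. At second order in the amplitudes, the equation of motion fixes the constant term and the coefficients of $e^{2i\varphi_j}$ and $e^{i(\varphi_1+\varphi_2)}$ to be
\begin{equation}
-\sum_j\frac{\Gamma(\omega_j,0)}{\beta}|\zeta_j|^2,\qquad -\frac{\Gamma(\omega_j,\omega_j)}{2\Delta(2\omega_j)}\zeta_j^2,\qquad -\frac{\Gamma(\omega_1,\omega_2)}{\Delta(\omega_1+\omega_2)}\zeta_1\zeta_2 .
\end{equation}
The coefficient of $e^{i(\varphi_1-\varphi_2)}$ follows by $\omega_2\to-\omega_2$, $\zeta_2\to\bar\zeta_2$. At third order the harmonic $e^{i\varphi_j}$ gives $\Delta(\Omega_j)+\sum_kN_{jk}|\zeta_k|^2=0$. Hence $\Omega_{jk}=-N_{jk}/(\Delta'(\omega_j)|\Delta'(\omega_k)|)$, with
\begin{align}
N_{12}&=V_4-\alpha A_2-\frac{\Gamma(\omega_1,0)\Gamma(\omega_2,0)}{\beta}-\sum_\pm\frac{\Gamma(\omega_1,\pm\omega_2)^2}{\Delta(\omega_1\pm\omega_2)}, \label{N12}\\
N_{jj}&=\frac{V_4}{2}-A_2\omega_j^2-\frac{\Gamma(\omega_j,0)^2}{\beta}-\frac{\Gamma(\omega_j,\omega_j)^2}{2\Delta(2\omega_j)}.
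\end{align}
Thus $N_{12}=0$ is necessary for a strict ghost-free structure in any model (\ref{Lag}) with $\omega_2\neq2\omega_1$. For a purely quartic potential interaction $N_{12}=V_4\neq0$. This extends the negative findings of \cite{Pavsic,FFT,Turner} to arbitrary smooth invertible Poisson tensors.

For the Gardner model $A_1=5a$, $A_2=5b$, $V_3=3\alpha a$ and $V_4=15a^2+3\alpha b$. With $x=\omega_j^2$ and $y=\alpha-x$ we find
\begin{gather}
\Gamma(\omega_j,0)=a(3y-2x),\qquad \Gamma(\omega_j,\omega_j)=3a(y-4x),\qquad \Delta(2\omega_j)=3x(4x-y),\\
\Gamma(\omega_1,\pm\omega_2)=-a\left(2\alpha\pm5\sqrt\beta\right),\qquad \Delta(\omega_1\pm\omega_2)=\pm\sqrt\beta\left(2\alpha\pm5\sqrt\beta\right).
\end{gather}
The sum in (\ref{N12}) equals $10a^2$, and we obtain
\begin{equation}
N_{12}=\frac2\beta\left[(3\alpha^2-10\beta)a^2-\alpha\beta b\right],\qquad
N_{jj}=\frac b2(3y-7x)-\frac{a^2}{2\beta}\left(8x^2-27xy+15y^2\right). \label{NG}
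\end{equation}

These formulae remain valid at $\omega_2=2\omega_1$. Indeed, the quadratic part of $K_\mu$ is $(\omega_2^2-\mu)\omega_1I_1+(\mu-\omega_1^2)\omega_2I_2$. We can choose two values of $\mu$ for which it has no resonance up to order four. The Birkhoff coefficients of these two functions at that order are then unique and continuous in the parameters of the model. By (\ref{pencil}) they determine $\Omega_{jk}$, which is therefore continuous as well. The normal form built from any other ${\cal H}_2$ gives the same $\Omega_{jk}$. To see this, note that two normal forms of ${\cal H}$ without cubic terms differ at order four only by a bracket with the quadratic part, and such a bracket has zero average over the angles.

\subsection{A strictly ghost-free interaction}

By (\ref{NG}) the condition $\Omega_{12}=0$ is exactly (\ref{condB}). When it holds,
\begin{equation}
N_{jj}=\frac{a^2}{2\alpha\beta}(x-y)\left(6y^2+27xy-29x^2\right).
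\end{equation}
Here $a\neq0$ and $x\neq y$, so $N_{jj}$ vanishes only for $x/y=(27+5\sqrt{57})/58$. This number exceeds one, and it is the ratio excluded in (B). The criterion of section \ref{sec:crit} now proves (B).

Since $\alpha^2>4\beta$, we always have $3\alpha^2-10\beta>0$. Thus (\ref{condB}) fails for $b=0$, and the model of \cite{FF} has no strict ghost-free structure for any $g\neq0$. On the other hand, under (\ref{condB}) the inequality (\ref{condA}) reduces to $(\omega_2^2-\omega_1^2)(2\omega_2^2-3\omega_1^2)>0$. For $2\omega_2^2>3\omega_1^2$ the same model therefore has both a global conformal and a local strict ghost-free structure.

As an example take $\alpha=5$, $\beta=4$, the values used in the numerical study of \cite{FF}, and $a=-2g/3$. Then $b=7g^2/9$ and
\begin{equation}
{\cal L}=\frac{\ddot q^2}{2}-\frac52\dot q^2+2q^2+\frac{5g}{3}\left(q\dot q^2-q^3\right)+\frac{5g^2}{72}\left(11q^4-14q^2\dot q^2\right)-\frac{7g^3}{36}q^5+\frac{49g^4}{1296}q^6 .
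\end{equation}

For $a\propto g$ and $b\propto g^2$ the coupling can be scaled out. If $J_2$ and ${\cal H}_2$ form the strict structure at $g=1$, then $J_2(g\vec q\,)$ and $g^{-2}{\cal H}_2(g\vec q\,)$, with $\vec q=(q,p,z,w)$, form it at coupling $g$. On any bounded set of initial data the structure therefore exists for small $g$. It is a convergent power series in $g$ whose leading term is a positive formulation of the free PU oscillator.

\section{Conclusions}

A positive Hamiltonian formulation of the PU oscillator can survive a polynomial Lagrangian interaction that leaves the highest-derivative term untouched. Up to a regular change of time, and with a Hamiltonian at most quadratic in $\dddot q$, it survives on the whole phase space exactly for the Gardner models with $a^2<b\omega_1^2$. The structure is given explicitly by (\ref{K}), (\ref{xieta}) and (\ref{main}). In the original time it can survive only if the two modes do not shift each other's frequency at leading order. Within the Gardner family this selects the relation (\ref{condB}).

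Several questions remain. We have not decided whether the strict structure extends to all of phase space, whether it exists at the one exceptional frequency ratio, or whether the new Poisson tensors can be chosen compatible with Ostrogradsky's. Equations (\ref{odeA}) and (\ref{odeV}) also have non-polynomial solutions, which we have not examined. Finally, our results are classical. The global canonical coordinates offer a starting point for a quantisation with a positive Hamiltonian, in which the relation between the times $t$ and $\tau$ would have to be understood.

\end{document}
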